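# A Direct Proof of the Infinite-Time Relaxation Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Ingalls, Sontag and Wang proved that every tube around a relaxed trajectory of a locally Lipschitz differential inclusion contains a trajectory of the original inclusion, even if the time interval is infinite and the radius of the tube tends to zero. This note derives the theorem from two elementary lemmas, both proved in full. The argument needs no finite-time relaxation theorem, no selection theorem and no extraction of subsequences, and it is valid in every separable Banach space.

## 1 Introduction

Consider a differential inclusion

$$\dot x(t)\in F(t,x(t)), \tag{1}$$

with a locally Lipschitz, closed-valued right-hand side, together with its relaxation

$$\dot x(t)\in \operatorname{clco}F(t,x(t)), \tag{2}$$

in which each velocity set is replaced by its closed convex hull.

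On a compact interval, the Filippov-Ważewski Theorem (cf. [4, 10]) approximates any solution of (2) uniformly by solutions of (1). Ingalls, Sontag and Wang [5, Theorem 1] found the counterpart for an interval $[0,T)$ with $T\le\infty$. Given a solution $z$ of (2) and a positive continuous function $r$, some solution $x$ of (1) satisfies $|x(t)-z(t)|\le r(t)$ for all $t$. In general $x(0)$ must be allowed to differ from $z(0)$.

The proof in [5] starts from the Filippov-Ważewski Theorem and the continuous selection theorem of Colombo, Fryszkowski, Rzeżuchowski and Staicu [3]. After a truncation of $F$, these give continuous families of backward solutions on successive compact intervals. The families are fitted together by induction, and a diagonal argument extracts a trajectory. The sequel [6] reaches separable Banach spaces by replacing the diagonal argument with Cauchy estimates, and relies on the same two theorems. These two proofs are our point of comparison. (For relaxation of hybrid and Stieltjes inclusions, see [2] and [8].)

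The proof below treats the whole interval at once and assumes only basic integration theory. We first add a small oscillation to $z$, so that its velocity nearly belongs to $F$. We then remove the remaining error by successive corrections, each integrated backward from $T$. The corrections converge because any tube contains a thinner one whose radius $w$ satisfies

$$\int_t^T k(s)w(s)\,ds\le \tfrac14\, w(t),$$

where $k$ is a Lipschitz modulus of $F$ near $z$. This inequality replaces the continuous families, their matching, and the diagonal argument. The Filippov-Ważewski Theorem is then a corollary.

The individual devices are classical. Approximating relaxed trajectories by approximate solutions goes back to Ważewski [10], and the oscillation is a form of the usual chattering construction. The corrections are a variant of Filippov's iteration [4], with an exponential weight as in Bielecki [1]. Measurable choices are made from a countable dense set, as in Kuratowski and Ryll-Nardzewski [7]. Working backward in time is already central to [5]. Integration from infinity is familiar from the Lyapunov-Perron method, and Lemma 2.1 is akin to weighted shadowing results for flows such as [9, Theorem 5.1]. The contribution here is to combine these devices into a direct proof.

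### 1.1 Definitions and Conventions

Throughout, $0<T\le\infty$, $J=[0,T)$, and $X$ is a separable Banach space with norm $|\cdot|$. We write $B(\xi,R)$ for a closed ball, $\mathcal P(X)$ for the nonempty closed subsets of $X$, $d(\xi,K)$ for the distance from a point to a set, and $d_H$ for the Hausdorff distance. Lipschitz conditions on set-valued maps refer to $d_H$, and are used through the inequality

$$d(\xi,K)\le|\xi-\eta|+d(\eta,L)+d_H(K,L). \tag{3}$$

**Definition 1.1** An *arc* is a function $x:J\to X$ of the form $x(t)=x(0)+\int_0^t\dot x(s)\,ds$, with $\dot x$ locally Bochner integrable. (In finite dimensions, these are the locally absolutely continuous functions.) A *solution* of an inclusion is an arc which satisfies it almost everywhere. □

**Definition 1.2** A map $G$ from a measurable space to $\mathcal P(X)$ is *measurable* if $d(\xi,G(\cdot))$ is measurable for every $\xi\in X$. Equivalently, $\{G\cap U\neq\emptyset\}$ is measurable for every open $U$. We give $J$ the Lebesgue $\sigma$-field, and $J\times X$ the product of the Lebesgue and Borel $\sigma$-fields. □

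Let $D$ be the rational linear span of a dense sequence in $X$, and fix an enumeration of this countable set. If $G:J\to\mathcal P(X)$ and $u:J\to X$ are measurable, then so is

$$t\mapsto d(u(t),G(t))=\inf_{q\in D}\big(|u(t)-q|+d(q,G(t))\big). \tag{4}$$

This applies to $G(t)=F(t,x(t))$ whenever $F$ is measurable and $x$ is an arc, because $t\mapsto(t,x(t))$ is measurable.

## 2 Correction of Approximate Trajectories

The first lemma turns an arc which almost solves (1) into a solution.

**Lemma 2.1** Let $F:J\times X\to\mathcal P(X)$ be measurable and let $y$ be an arc. Let $k:J\to(0,\infty)$ be locally integrable and $w:J\to(0,\infty)$ continuous. Suppose that

(a) $\int_t^T k(s)w(s)\,ds\le w(t)/4$ for all $t$;

(b) $F(t,\cdot)$ is $k(t)$-Lipschitz on $B(y(t),w(t))$ for a.e. $t$;

(c) $d(\dot y(t),F(t,y(t)))<2k(t)w(t)$ for a.e. $t$.

Then (1) has a solution $x$ with $|x(t)-y(t)|\le w(t)$ for all $t\in J$.

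*Proof.* We construct arcs $x_n$ such that

$$|x_n-y|\le(1-2^{-n})w\ \text{ on } J,\qquad d(\dot x_n(t),F(t,x_n(t)))<2^{1-n}k(t)w(t)\ \text{ a.e.} \tag{5}$$

By (c), we may take $x_0=y$. Given $x_n$, consider the vectors $q\in X$ with

$$|q|<2^{1-n}k(t)w(t),\qquad d(\dot x_n(t)+q,F(t,x_n(t)))<2^{-n-1}k(t)w(t). \tag{6}$$

They form an open set, which is nonempty for a.e. $t$ by (5). Let $v_n(t)$ be the first element of $D$ in this set. For each fixed $q$, condition (6) holds on a measurable set of times by (4), so $v_n$ is measurable. By (a), it is integrable on $J$. Put

$$x_{n+1}(t):=x_n(t)-\int_t^T v_n(s)\,ds .$$

Then (a) gives $|x_{n+1}-x_n|\le2^{-n-1}w$, and hence the first part of (5) for $n+1$. Since $\dot x_{n+1}=\dot x_n+v_n$, the second part follows from (3), (6) and (b):

$$d(\dot x_{n+1}(t),F(t,x_{n+1}(t)))<2^{-n-1}k(t)w(t)+k(t)|x_{n+1}(t)-x_n(t)|\le2^{-n}k(t)w(t).$$

This completes the induction.

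The series $\sum|v_n|$ is bounded by the integrable function $4kw$. So $x(t):=y(t)-\int_t^T\sum_n v_n(s)\,ds$ is an arc, $x_n\to x$ everywhere, and $\dot x_n\to\dot x$ almost everywhere. From (5) we get $|x-y|\le w$ and, for a.e. $t$,

$$d(\dot x(t),F(t,x(t)))\le|\dot x(t)-\dot x_n(t)|+2^{1-n}k(t)w(t)+k(t)|x_n(t)-x(t)|\longrightarrow0 .$$

As $F$ has closed values, $x$ solves (1). ∎

## 3 Approximation of Relaxed Trajectories

The second lemma supplies the arc to be corrected. Here the velocity sets depend on time only.

**Lemma 3.1** Let $k:J\to(0,\infty)$ be locally integrable and $w:J\to(0,1]$ continuous. Let $G:J\to\mathcal P(X)$ be measurable with $G(t)\subseteq B(0,k(t))$ a.e., and let $z$ be an arc with $\dot z(t)\in\operatorname{clco}G(t)$ a.e. Then there is an arc $y$ with

$$|y-z|\le w\ \text{ on } J,\qquad d(\dot y(t),G(t))<k(t)w(t)\ \text{ a.e.}$$

*Proof.* For a.e. $t$ there is a finite list $p_1,\dots,p_m$ of elements of $D$ such that

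$$p_1+\dots+p_m=0,\qquad d(\dot z(t)+p_i,G(t))<k(t)w(t)\quad(i=1,\dots,m). \tag{7}$$

Indeed, let $\varepsilon=k(t)w(t)/3$. Rational convex combinations are dense in the closed convex hull, so there are $a_1,\dots,a_m\in G(t)$, repetitions allowed, whose mean $\bar a$ satisfies $|\dot z(t)-\bar a|<\varepsilon$. Choose $q_i\in D$ with $|q_i-a_i|<\varepsilon$, let $\bar q$ be their mean, and set $p_i=q_i-\bar q$. These vectors sum to zero, and

$$|\dot z(t)+p_i-a_i|\le|\dot z(t)-\bar a|+|\bar a-\bar q|+|q_i-a_i|<3\varepsilon .$$

Next, divide $J$ into intervals $I_j=[t_j,t_{j+1})$, with $t_0=0$ and $t_j\uparrow T$, so that

$$3\int_{I_j}k(s)\,ds\le\inf_{I_j}w. \tag{8}$$

To do so, start from any sequence of times increasing from $0$ to $T$. Between consecutive times, $k$ is integrable and $w$ has a positive minimum, so finitely many further cuts suffice.

Enumerate the finite lists in $D$. Classify each time $t$ by the interval $I_j$ containing it and by the first list satisfying (7). By (4), this partitions almost all of $J$ into countably many measurable sets. Cut each such set $E$, with list $p_1,\dots,p_m$, into $m$ parts of equal measure, using the continuity of $s\mapsto\operatorname{meas}(E\cap[0,s])$. Define $p(t):=p_i$ on the $i$th part. Then $p$ is measurable, and (7) gives

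$$\int_E p(s)\,ds=0,\qquad d(\dot z(t)+p(t),G(t))<k(t)w(t)\ \text{ a.e.}$$

In particular $|p|\le|\dot z|+|\dot z+p|\le k+(k+kw)\le3k$ a.e. Thus $p$ is integrable on each $I_j$, and summing over the sets $E\subseteq I_j$ gives $\int_{I_j}p=0$.

Take $y(t):=z(t)+\int_0^tp(s)\,ds$. Its velocity is $\dot z+p$, and for $t\in I_j$ we have $|y(t)-z(t)|=\big|\int_{t_j}^tp(s)\,ds\big|\le w(t)$ by (8). ∎

It remains to choose $k$ and $w$. The following is Theorem 1 of [5] when $X$ is finite dimensional, and Theorem 3.1 of [6] in general.

**Theorem 1** *Let $X$ be a separable Banach space, let $0<T\le\infty$, and let $F:[0,T)\times X\to\mathcal P(X)$ satisfy:*

*(H1) $F$ is measurable;*

*(H2) for every $R>0$ there is a locally integrable $k_R\geq 0$ such that, for a.e. $t$, the map $F(t,\cdot)$ is $k_R(t)$-Lipschitz on $B(0,R)$;*

*(H3) for every $R>0$ there is a locally integrable $\alpha_R\geq 0$ such that, for a.e. $t$, $F(t,\xi)\subseteq B(0,\alpha_R(t))$ whenever $|\xi|\le R$.*

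*Let $z$ be a solution of (2) on $[0,T)$, and let $r:[0,T)\to(0,\infty)$ be continuous. Then (1) has a solution $x$ on $[0,T)$ with*

$$|x(t)-z(t)|\le r(t)\qquad\forall t\in[0,T).$$

*In particular, $x(0)\in B(z(0),r(0))$.*

*Proof.* Let $R(t):=\lceil|z(t)|\rceil+1$ and $k(t):=1+k_{R(t)}(t)+\alpha_{R(t)}(t)$. The function $R$ is measurable and takes finitely many values on each compact subinterval of $J$, so $k$ is locally integrable. For a.e. $t$, the map $F(t,\cdot)$ is $k(t)$-Lipschitz on $B(z(t),1)$, and $F(t,z(t))\subseteq B(0,k(t))$. Define

$$\rho(t):=\tfrac12\min\Big\{1,\min_{0\le s\le t}r(s)\Big\},\qquad K(t):=\int_0^tk(s)\,ds,\qquad w(t):=\rho(t)e^{-4K(t)} .$$

Then $w$ is positive and continuous, and $2w\le\min\{1,r\}$. Since $\rho$ is nonincreasing,

$$\int_t^Tk(s)w(s)\,ds\le\rho(t)\int_t^Tk(s)e^{-4K(s)}\,ds\le\tfrac14\,w(t),$$

which is condition (a) of Lemma 2.1.

Let $y$ be the arc given by Lemma 3.1 for $G(t)=F(t,z(t))$. Condition (b) holds because $B(y(t),w(t))\subseteq B(z(t),1)$. Condition (c) holds because

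$$d(\dot y(t),F(t,y(t)))\le d(\dot y(t),G(t))+k(t)|y(t)-z(t)|<2k(t)w(t)\quad\text{a.e.}$$

Lemma 2.1 now gives a solution $x$ of (1) with $|x-z|\le|x-y|+|y-z|\le2w\le r$. ∎

Reversing time recovers the finite-time theorem from which the earlier proofs start.

**Corollary 3.2** (Filippov-Ważewski) *Let $T<\infty$, and suppose (H1)–(H3) hold with $k_R$ and $\alpha_R$ integrable on $[0,T]$. For every solution $z$ of (2) on $[0,T]$ and every $\varepsilon>0$, there is a solution $x$ of (1) on $[0,T]$ with $x(0)=z(0)$ and $|x-z|\le\varepsilon$.*

*Proof.* Apply Theorem 1 to the map $-F(T-t,\xi)$, the relaxed solution $z(T-t)$, and the radius $\varepsilon(T-t)/T$. Reversing time again gives a function $x$ which solves (1) on compact subintervals of $(0,T]$ and satisfies $|x(t)-z(t)|\le\varepsilon t/T$. Since $x$ is bounded, $\dot x$ is integrable by (H3). Hence $x$ extends to a solution on $[0,T]$, with $x(0)=z(0)$. ∎

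**Remark 3.3** As is customary, the null set in (H2) does not depend on the pair of points being compared. The hypothesis in [5] must also be read this way. Otherwise it would admit the scalar map with $F(t,\xi)=\{0,2\}$ for $\xi=t$ and $F(t,\xi)=\{0\}$ elsewhere. For that map $z(t)=t$ solves (2), while every solution of (1) is constant. In (H3) the order of the quantifiers is immaterial, since (H2) turns a bound at $\xi=0$ into a bound on any ball.

## 4 An Example

The construction can be followed explicitly on the system used in [5] to show that the initial point cannot be kept fixed when $T=\infty$:

$$\dot x_1=x_2^2,\qquad \dot x_2\in\{-1,1\}.$$

Take the relaxed solution $z\equiv0$. The list $(0,1),(0,-1)$ satisfies (7) at every time. Using it on the two halves of each $I_j$ gives $y=(0,\sigma)$, where $\sigma$ is a sawtooth with slopes $\pm1$ and $|\sigma|\le w$. The velocity of $y$ needs only the correction $(\sigma^2,0)$, and integrating this from infinity gives the exact solution

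$$x(t)=\Big(-\int_t^\infty\sigma(s)^2\,ds,\ \sigma(t)\Big).$$

Integrating the same correction from $0$ would preserve the initial point. But the first coordinate would then increase to a positive limit, and the solution would leave every tube whose radius tends to zero.
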